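# A short proof of convergence to stable laws for affine recursions with random similarities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buraczewski, Damek and Guivarc'h proved a limit theorem for the partial sums of the recursion $X_n=M_nX_{n-1}+Q_n$, where the $M_n$ are random similarities. Their proof is a spectral analysis of two families of Fourier operators. We replace that analysis by one elementary inequality for the characteristic function. The inequality uses only moments and covers every tail index, including $\alpha=1$, $\alpha=2$ and the lattice case. We also give short proofs of the formula for the limit and of its nondegeneracy, and we correct the covariance formula for $\alpha=2$.

## 1. Introduction

### Previous results

Theorem 1 below is Main Theorem 1.5 of Buraczewski, Damek and Guivarc'h [1]. It extends a one-dimensional theorem of Guivarc'h and Le Page [3].

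The proof in [1] uses weighted Hölder spaces, the Ionescu Tulcea–Marinescu and Keller–Liverani theorems, and an intertwining between two families of operators. The extensions to Lipschitz maps [4] and to other matrix groups [5, 6] also use spectral perturbation.

A second approach uses blocks, mixing and anti-clustering conditions for regularly varying sequences. For affine recursions it gives $\alpha\in(0,1)\cup(1,2)$ in [7, 8]. It gives the scalar case $\alpha=2$ in [9], through precise large deviations. It requires regular variation, which can fail in the lattice case. I know of no earlier non-spectral proof of the whole theorem.

### What is new

The main new ingredient is Proposition 2. It compares the characteristic function of the sum with $e^{n\lambda(u)}$ for an explicit $\lambda$, and its proof is a telescoping sum and a scalar recursion. Sections 2–5 prove Theorem 1 with no spectral theory, function spaces, blocks or mixing conditions.

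Apart from textbook facts, the only input is the tail theorem of [2]. That theorem is also an input to [1], and it is needed to state the result. No result of [1] is used. The appendices, which the main proof does not need, derive the two companion theorems of [1].

### Setting

Let $V=\mathbb R^d$ and $\chi_u(x)=e^{i\langle u,x\rangle}$. Let $(M_n,Q_n)$ be i.i.d. copies of $(M,Q)$, where $Q\in V$ and $M$ is a similarity: $|Mx|=|M||x|$ with $|M|>0$. Put
$$X_0^x=x,\qquad X_n^x=M_nX_{n-1}^x+Q_n,\qquad S_n^x=\sum_{k=0}^nX_k^x .$$

**Hypothesis (H).** We have $\mathbb P(|M|=1)<1$ and $\mathbb P(Mx+Q=x)<1$ for every $x$. For some $\alpha>0$,
$$\mathbb E|M|^\alpha=1,\qquad m_\alpha:=\mathbb E|M|^\alpha\log|M|<\infty,\qquad \mathbb E|Q|^\alpha<\infty .$$

The first condition is tacit in [1]. Under (H), $|M|$ is not constant. By convexity, $\kappa(s):=\mathbb E|M|^s<1$ for $0<s<\alpha$, and $m_\alpha=\kappa'(\alpha-)>0$. Hence the series
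$$R=\sum_{k\ge1}M_1\cdots M_{k-1}Q_k,\qquad Z=\sum_{k\ge1}M_k\cdots M_1$$
converge and have all moments of order less than $\alpha$. When $R$, $Z$ and $(M,Q)$ appear together, they denote independent copies. Thus
$$R\overset d=MR+Q,\qquad Z\overset d=(I+Z)M. \tag{1}$$

The law $\nu$ of $R$ is the stationary law. When they exist, $m$ and $q$ denote its mean and covariance form, and $z=\mathbb EM$. For $v\in V$ put $W=Z^*v$; its law is called $\eta_v$ in [1].

Let $G$ be the closed group generated by the support of $M$, and let $\mathcal Z$ be its centre. Let $K$ be the closure of $\{g/|g|:g\in G\}$. Fix a closed subgroup $A\subset G$ that $g\mapsto|g|$ maps isomorphically onto $|G|=\{|g|:g\in G\}$. There are two cases.

- If $|G|=(0,\infty)$, let $\Sigma$ be the unit sphere, $l(da)=d|a|/|a|$, and $\ell=\alpha$.
- If $|G|=p^{\mathbb Z}$ with $p>1$, let $\Sigma=\{1\le|x|<p\}$, let $l$ be $\log p$ times counting measure on $A$, and let $\ell=(1-p^{-\alpha})/\log p$.

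In both cases $\int_{|a|\ge1}|a|^{-\alpha}\,l(da)=1/\ell$.

**Tail theorem** ([2], following Kesten [10] and Goldie [11]). *Under (H) there is a Radon measure $\Lambda$ on $V\setminus\{0\}$ such that, for $f\in C_c(V\setminus\{0\})$,*
$$|g|^{-\alpha}\,\mathbb Ef(gR)\to\Lambda(f)\qquad(g\in G,\ |g|\to0). \tag{T}$$
*It satisfies $\Lambda(f\circ g)=|g|^\alpha\Lambda(f)$ for $g\in G$. For a finite measure $\sigma$ on $\Sigma$, it has the polar form*
$$\Lambda(f)=\int_A\int_\Sigma f(aw)\,|a|^{-\alpha}\,\sigma(dw)\,l(da).$$

We do not assume $\Lambda\neq0$; this is proved in Section 5. Translating $R$ does not change the limit in (T).

The vector $v+W$ is the series $R$ for the *dual recursion*, whose coefficients are $(M_n^*,v)$. For $v\ne0$ this recursion satisfies (H), since $M^*y+v=y$ a.s. would force $y=0$ and then $v=0$. So $v+W$ and $W$ have a common tail measure $\Delta_v$. We write $\sigma_v$ for its polar part with respect to $A^*$, and put $\Delta_0=0$.

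Let $\bar\sigma=\int_K k\sigma\,dk$ be the Haar average of $\sigma$. For $\alpha<1$, $\alpha=1$ and $\alpha>1$ respectively, put
$$b(x)=0,\qquad b(x)=\frac{x}{1+|x|^2},\qquad b(x)=x .$$
Define
$$\tilde\Lambda(y)=\begin{cases}\int\big(\chi_y(x)-1-i\langle y,b(x)\rangle\big)\,\Lambda(dx),&\alpha<2,\ \alpha\ne1,\\[1mm] \int\Big(\chi_y(x)-1-\dfrac{i\langle y,x\rangle}{1+|y|^2|x|^2}\Big)\,\Lambda(dx),&\alpha=1,\\[2mm] -\frac14\int\langle y,w\rangle^2\,\bar\sigma(dw),&\alpha=2.\end{cases}$$
This function is continuous, and $\tilde\Lambda(g^*y)=|g|^\alpha\tilde\Lambda(y)$ for $g\in G$. Finally, put $\tilde\Lambda^1(a^*w)=\tilde\Lambda(w)\mathbf 1_{\{|a|\ge1\}}$ for $a\in A$ and $w\in\Sigma$.

### The theorem

Choose the normalization as follows.

- If $\alpha>2$, take $c_n=n^{-1/2}I$.
- If $\alpha=2$, take $c_n\in\mathcal Z$ with $|c_n|^2\,n\log n\to1$.
- If $\alpha<2$, take $c_n\in\mathcal Z$ with $n|c_n|^\alpha\to1$.

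Limits are taken along those $n$ for which $c_n$ is given. Put $d_n=n\,\mathbb Eb(c_nR)$. For $\alpha<1$, $\alpha=1$ and $\alpha>1$ this equals $0$, $n\xi(c_n)$ and $nc_nm$ respectively, where $\xi(c)=\mathbb E\,[cR/(1+|cR|^2)]$.

**Theorem 1.** *Assume (H). For every $x$, $c_nS_n^x-d_n$ converges in law. The limit has characteristic function $\exp C_\alpha$, with the following properties.*

**(i)** *If $\alpha>2$, then $C_\alpha(v)=-\frac12q(v,v)-q\big(v,(I-z^*)^{-1}z^*v\big)$.*

**(ii)** *If $\alpha<2$, then*
$$C_\alpha(v)=\int\Big((\chi_v(x)-1)\,\mathbb E\chi_W(x)-i\langle v,b(x)\rangle\Big)\Lambda(dx).$$
*The limit is $\mathcal Z$-stable: $e^{tC_\alpha}$ is a characteristic function for every $t>0$, and*
$$C_\alpha(c^*v)=|c|^\alpha C_\alpha(v)+i\langle v,s(c)\rangle\qquad(c\in\mathcal Z),$$
*where $s(c)\in V$ vanishes unless $\alpha=1$. If $\alpha=1$, then $|\xi(c)|\le C|c|\big(1+\log^+(1/|c|)\big)$.*

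**(iii)** *If $\alpha=2$, then $C_2(v)=-\frac14\bar\sigma(B_v)$, where $B_v(w)=\langle v,w\rangle^2+2\langle v,w\rangle\langle\mathbb EW,w\rangle$. Moreover $C_2(c^*v)=|c|^2C_2(v)$ for $c\in\mathcal Z$.*

**(iv)** *If $\alpha\le2$, then $C_\alpha(v)=\ell\,m_\alpha\,\Delta_v(\tilde\Lambda^1)$, up to a purely imaginary term $i\gamma(v)$ when $\alpha=1$.*

**(v)** *If no proper affine subspace is a.s. invariant under $x\mapsto Mx+Q$, then $\operatorname{Re}C_\alpha(v)<0$ for all $v\ne0$. In particular, the limit is not carried by an affine hyperplane.*

The statement differs from the one printed in [1] in three details.

1. The polar coordinates that define $\tilde\Lambda^1$ refer to $A^*$. This is the convention that the computation in [1, §5] requires.
2. For $\alpha=2$, the printed theorem omits the factor $m_2$ in (iv). The factor is present in [1, §5].
3. For $\alpha=2$, [1] writes $\sigma$ in place of $\bar\sigma$ and asserts that the resulting $\tilde\Lambda$ is $G^*$-homogeneous. Whenever that assertion holds, $\sigma$ and $\bar\sigma$ have the same second moments and the formulas agree. Section 6 shows that the averaging is necessary in general.

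## 2. The basic inequality

Put $\beta=\frac25\min(\alpha,2)$ and $\rho=\kappa(\beta)<1$. Note that $\beta<1$ and $2\beta<\alpha$. Define
$$\lambda(u)=\mathbb E\chi_u\big((I+Z)R\big)-\mathbb E\chi_u(ZR).$$

**Proposition 2.** *For each $x$ there is $C$ such that, for all $u$ and $n$,*
$$\big|\mathbb E\chi_u(S_n^x)-e^{n\lambda(u)}\big|\le C|u|^\beta\big(1+n|u|^{2\beta}+n|\lambda(u)|\big)\max\big(1,|e^{n\lambda(u)}|\big).$$

The function $\psi$ in the proof appears in [1, 4] as an approximation to an eigenfunction. The point here is that the eigenfunction itself is not needed, because the defect of $\psi$ is constant up to a product of two small factors.

*Proof.* Write $\chi=\chi_u$, $\lambda=\lambda(u)$ and $\delta=|u|^\beta$. Then
$$|\chi(y)-1|\le2\delta|y|^\beta. \tag{2}$$
Let $Pf(y)=\mathbb Ef(My+Q)$. Let $(X_k)$ be the chain with the same coefficients, started from an independent $X_0\sim\nu$, and put $S_k=X_1+\dots+X_k$. Since $X_k^y-X_k=M_k\cdots M_1(y-X_0)$,
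$$\mathbb E|X_k^y-X_k|^\beta\le C\rho^k(1+|y|^\beta). \tag{3}$$
Hence $\mathbb E\chi(S_n^x)=\mathbb E\chi(S_n)+O(\delta)$. For bounded $f$, write $E_k(f)=\mathbb E[\chi(S_k)f(X_k)]$.

*Step 1: a test function.* Put $\Gamma=I+Z$, $\psi(y)=\mathbb E\chi(Zy)$ and $D=P(\chi\psi)-\psi$. We have $(\chi\psi)(y)=\mathbb E\chi(\Gamma y)$, and (1) gives $\psi(y)=\mathbb E\chi(\Gamma My)$. Therefore
$$D(y)=\mathbb E\big[\chi(\Gamma My)\,(\chi(\Gamma Q)-1)\big],\qquad \nu(D)=\nu(\chi\psi)-\nu(\psi)=\lambda .$$
Applying (2) to both factors gives
$$|D(y)-D(y')|\le4\delta^2\,\mathbb E\|\Gamma\|^{2\beta}\;\mathbb E\big(|M||Q|\big)^\beta\,|y-y'|^\beta . \tag{4}$$
Both expectations are finite because $2\beta<\alpha$.

*Step 2: replacing $D$ by its mean.* Put $D_j=P^jD-\lambda$, so that $D_j(y)=\mathbb E[D(X_j^y)-D(X_j)]$. By (3) and (4),
$$|D_j(y)|\le C\delta^2\rho^j(1+|y|^\beta).$$
The Markov property and (2) give, for $k\geq 1$,
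$$|E_k(D_j)-E_{k-1}(D_{j+1})|=\big|\mathbb E\big[\chi(S_{k-1})(\chi(X_k)-1)D_j(X_k)\big]\big|\le C\delta^3\rho^j .$$
We telescope from $E_k(D_0)$ to $E_0(D_k)=\nu(D_k)=0$, in the spirit of Gordin's method [12]. Uniformly in $k$, this gives
$$E_k(D)=\lambda E_k(1)+O(\delta^3).$$

*Step 3: a scalar recursion.* Put $a_k=E_k(\psi)$. By (2), $\nu(|\psi-1|)\le C\delta$, so $a_k=E_k(1)+O(\delta)$. By the Markov property and Step 2,
$$a_{k+1}-a_k=E_k(D)=\lambda a_k+O(\delta|\lambda|+\delta^3).$$
Since $|a_k|\le1$ and $|\lambda|\le\min(2,C\delta)$, it follows that
$$a_{k+1}=e^\lambda a_k+O(\delta|\lambda|+\delta^3),\qquad a_0=1+O(\delta).$$
Iterating $n$ times proves the proposition. ∎

**Reduction.** If $\alpha>1$, replace $X_n,R,Q$ by $X_n-m$, $R-m$, $Q+Mm-m$. This preserves (H), $Z$, $q$ and $\Lambda$. So we assume $m=0$ in Sections 4 and 5, and then $d_n=0$ unless $\alpha=1$.

It now suffices to prove that
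$$d_n=O(\log n),\qquad n\lambda(c_n^*v)-i\langle v,d_n\rangle\to C_\alpha(v), \tag{5}$$
with $C_\alpha$ continuous at $0$. Indeed, $|c_n|^\beta=O(n^{-2/5})$ in every case. Given (5), apply Proposition 2 at $u=c_n^*v$ and time $\lfloor tn\rfloor$. The error is $O(n^{-1/5})$, so
$$\mathbb E\chi_v\big(c_nS^x_{\lfloor tn\rfloor}-td_n\big)\to e^{tC_\alpha(v)}\qquad(t>0).$$
Lévy's continuity theorem gives the convergence in law. It also shows that every $e^{tC_\alpha}$ is a characteristic function.

## 3. Consequences of the tail theorem

Call a measurable $f$ *admissible* if $|f(x)|\le C\min(|x|^{\alpha+\varepsilon},|x|^{\alpha-\varepsilon})$ for some $\varepsilon>0$. Call $F:V\to\mathbb C$ *homogeneous* if it is continuous and $F(gx)=|g|^\alpha F(x)$ for all $g\in G$. In that case $|F(x)|\le C|x|^\alpha$.

**Lemma 3.**

**(a)** *We have $\mathbb P(|R|>t)+\Lambda(|x|>t)\le Ct^{-\alpha}$ for $t>0$. If $f$ is admissible, then $\mathbb Ef(gR)=O(|g|^\alpha)$. If $f$ is also continuous, then (T) holds for $f$.*

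**(b)** *If $F$ is homogeneous, then*
$$\lim_{t\to\infty}\frac{\mathbb E[F(R);|R|\le t]}{\log t}=\lim_{\varepsilon\downarrow0}\varepsilon\,\mathbb E\big[|R|^{-\varepsilon}F(R)\big]=\sigma(F).$$

**(c)** *If $\alpha=2$ and $F$ is any quadratic form, the first limit in (b) exists and equals $\bar\sigma(F)$.*

*Proof.* Fix $a\in G$ with $|a|=r>1$, and put $\theta_j(x)=(1-|\log_r|x|-j|)^+$ for $j\in\mathbb Z$. These functions form a partition of unity on $V\setminus\{0\}$, and $\theta_j=\theta_0\circ a^{-j}$.

(a) By (T), $\nu(\theta_j)\le Cr^{-j\alpha}$. Summing gives $\mathbb P(|R|>t)\le Ct^{-\alpha}$. The same tail bound then holds for all the measures $|g|^{-\alpha}g\nu$, and for $\Lambda$. Each of these measures therefore integrates $|f|\theta_j$ to at most $Cr^{-\varepsilon|j|}$. Sum over $j$, applying (T) to $f\theta_j$ when $f$ is continuous.

(b), (c) In both cases the functions $F_j=r^{-j\alpha}F\circ a^j$ stay in a bounded subset of a finite-dimensional space. So (T) gives
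$$\nu(F\theta_j)-\Lambda(F\theta_j)=r^{j\alpha}\,\mathbb E(F_j\theta_0)(a^{-j}R)-\Lambda(F_j\theta_0)\to0\qquad(j\to\infty).$$
Sum over $0\le j\le\log_rt$. The boundary shells contribute $O(1)$ by (a), so
$$\mathbb E[F(R);|R|\le t]=J_t(F)+o(\log t),\qquad J_t(F):=\int_{1\le|x|\le t}F\,d\Lambda .$$

If $F$ is homogeneous, the polar form gives $J_t(F)=\sigma(F)\log t+O(1)$. This proves the first limit in (b). The second follows from
$$\varepsilon\,\mathbb E\big[|R|^{-\varepsilon}F(R)\big]=\varepsilon^2\int_0^\infty\mathbb E[F(R);|R|\le t]\,\frac{dt}{t^{1+\varepsilon}},\qquad \varepsilon^2\int_1^\infty\frac{\log t}{t^{1+\varepsilon}}\,dt=1 .$$

In case (c), let $k=g/|g|$ with $g\in G$. Homogeneity of $\Lambda$ gives
$$J_t(F\circ k)=\int_{|g|\le|x|\le|g|t}F\,d\Lambda=J_t(F)+O(1).$$
So every limit point $J$ of the bounded family of functionals $J_t/\log t$ on quadratic forms is $K$-invariant. The average $\bar F=\int_KF\circ k\,dk$ is homogeneous. Hence $J(F)=J(\bar F)=\sigma(\bar F)=\bar\sigma(F)$. ∎

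## 4. Proof of (5) and of (i)–(iii)

**The case $\alpha>2$.** The vectors $(I+Z)R$ and $ZR$ are centred and square integrable. Hence
$$n\lambda(v/\sqrt n)\to-\tfrac12\mathbb E\big[\langle v+W,R\rangle^2-\langle W,R\rangle^2\big]=-\tfrac12q(v,v)-q(v,\mathbb EW).$$
Since $\|z\|\le\kappa(1)<1$, we have $\mathbb EW=(I-z^*)^{-1}z^*v$. This proves (i).

For $\alpha\le2$ we use the fact that every $c\in\mathcal Z$ commutes with $Z$. It gives
$$\lambda(c^*v)=\mathbb Eh_v(cR),\qquad h_{c^*v}=h_v\circ c,\qquad\text{where } h_v(x)=(\chi_v(x)-1)\,\mathbb E\chi_W(x).$$

**The case $\alpha<2$.** Write
$$h_v-i\langle v,b\rangle=\big(\chi_v-1-i\langle v,b\rangle\big)+\mathbb E\big[(\chi_v-1)(\chi_W-1)\big]. \tag{6}$$
The first term is admissible by Taylor's formula. For the second, we use
$$|(\chi_v(x)-1)(\chi_y(x)-1)|\le4\min\big(1,|v||y||x|^2\big). \tag{7}$$
Choose $s$ with $\alpha/2<s<\min(1,\alpha)$. Since $\mathbb E|W|^s<\infty$, the second term is at most $C\min(1,|x|^{2s})$, so it too is admissible. Lemma 3(a) gives
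$$n\lambda(c_n^*v)-i\langle v,d_n\rangle=n\,\mathbb E\big(h_v-i\langle v,b\rangle\big)(c_nR)\to\Lambda\big(h_v-i\langle v,b\rangle\big)=C_\alpha(v).$$

The bounds are uniform for $|v|\le1$, so $C_\alpha$ is continuous at $0$. The identity $h_{c^*v}=h_v\circ c$ and the homogeneity of $\Lambda$ give the stability relation, with
$$s(c)=\int\big(b(cx)-cb(x)\big)\,\Lambda(dx).$$
Finally, if $\alpha=1$, then
$$|\xi(c)|\le\mathbb E\min(1,|cR|)\le\int_0^1\min(1,C|c|/t)\,dt\le C'|c|\big(1+\log^+(1/|c|)\big).$$
In particular $d_n=O(\log n)$. This proves (ii).

**The case $\alpha=2$.** Since $\mathbb E|W|^{3/2}<\infty$, we have $\mathbb E\chi_W(x)=1+i\langle\mathbb EW,x\rangle+O(|x|^{3/2})$. Hence
$$h_v(x)=i\langle v,x\rangle-\tfrac12B_v(x)\mathbf 1_{\{|x|\le1\}}+O\big(\min(|x|^{5/2},|x|)\big).$$
The remainder is admissible and $\mathbb ER=0$. With $k=c/|c|\in K$, we obtain
$$\lambda(c^*v)=-\tfrac12|c|^2\,\mathbb E\big[B_v(kR);|R|\le1/|c|\big]+O(|c|^2).$$

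The convergence in Lemma 3(c) is uniform on bounded sets of quadratic forms, and $\bar\sigma(B_v\circ k)=\bar\sigma(B_v)$. Also $n|c_n|^2\log(1/|c_n|)\to\frac12$. Therefore $n\lambda(c_n^*v)\to-\frac14\bar\sigma(B_v)$. The scaling relation follows from $B_{c^*v}=|c|^2B_v\circ k$. This proves (iii). ∎

## 5. Proof of (iv) and (v)

The next lemma is a form of Goldie's formula [11]. As in [1], we approach the exponent $\alpha$ from below.

**Lemma 4.** *Suppose that $\alpha\le2$ and that $Q=v$ is constant. If $F$ is homogeneous and $|F(y+v)-F(y)|\le C(1+|y|^{\alpha/2})$, then*
$$\mathbb E[F(R)-F(R-v)]=m_\alpha\,\sigma(F).$$

*Proof.* For $0<\varepsilon\le\alpha/2$ put $F_\varepsilon(y)=|y|^{-\varepsilon}F(y)$. Since $R-v\overset d=MR$,
$$\mathbb E[F_\varepsilon(R)-F_\varepsilon(R-v)]=\big(1-\kappa(\alpha-\varepsilon)\big)\,\mathbb EF_\varepsilon(R).$$
The right side tends to $m_\alpha\sigma(F)$ by Lemma 3(b).

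For large $|y|$ we have $\big||y+v|^{-\varepsilon}-|y|^{-\varepsilon}\big|\le C/|y|$. Since $\alpha-1\le\alpha/2$, it follows that $|F_\varepsilon(y+v)-F_\varepsilon(y)|\le C(1+|y|^{\alpha/2})$ for all $y$, uniformly in $\varepsilon$. So dominated convergence applies on the left. ∎

**Proof of (iv).** Let $v\neq0$. Put $F=\tilde\Lambda$ if $\alpha\ne1$, and $F=\operatorname{Re}\tilde\Lambda$ if $\alpha=1$. When $\alpha=1$, take real parts in the next three displays. For $\alpha<2$,
$$F(v+y)-F(y)=F(v)+\int(\chi_v-1)(\chi_y-1)\,d\Lambda .$$
By (7) and Lemma 3(a), this is $O(1+|y|^{\alpha/2})$. By (6) and Fubini's theorem,
$$C_\alpha(v)=\mathbb E[F(v+W)-F(W)].$$
For $\alpha=2$, both facts follow by expanding the square. Now apply Lemma 4 to the dual recursion, and then use the polar form of $\Delta_v$:
$$C_\alpha(v)=m_\alpha\,\sigma_v(\tilde\Lambda)=\ell\,m_\alpha\,\Delta_v(\tilde\Lambda^1). \tag{8}$$
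This proves (iv). ∎

All the positivity needed for $\alpha\le2$ comes from one lemma. Its stopping argument goes back to Grincevičius [13]; see also [1, 11].

**Lemma 5.** *Let $E$ be the linear span of $\operatorname{supp}\Lambda$, with $E=\{0\}$ if $\Lambda=0$. Then $\nu$ is carried by a translate of $E$.*

*Proof.* The space $E$ is $G$-invariant. So the seminorm $N(x)=\operatorname{dist}(x,E)$ satisfies $N(gx)=|g|N(x)$ for $g\in G$.

Suppose the claim fails. Then $\operatorname{supp}\nu$ contains two points at positive $N$-distance. No point is $N$-close to both, so there is $\eta>0$ with
$$\mathbb P\big(N(R+y)>\eta\big)\ge\eta\quad\text{for all }y\in V .$$

Let $U=\sup_{k\ge0}|M_1\cdots M_k|$. Split the series for $R$ at the first $k$ with $|M_1\cdots M_k|>t$. This gives $R=M_1\cdots M_k(R'+y)$, where $y$ is determined by the first $k$ steps and $R'\sim\nu$ is independent of them. Therefore $\mathbb P(N(R)>\eta t)\ge\eta\,\mathbb P(U>t)$, and
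$$\mathbb EN(R)^s\ge\eta^{1+s}\,\mathbb EU^s .$$

For $0<s<\alpha$ we have $1\le\mathbb EU^s\le\sum_k\kappa(s)^k<\infty$. Also $U\overset d=\max(1,|M|U)$ with $M$ independent of $U$. Hence
$$(1-\kappa(s))\,\mathbb EU^s=\mathbb E\big(1-|M|^sU^s\big)^+ .$$
The left side is positive, and the right side is nondecreasing in $s$. Since $1-\kappa(\alpha-\varepsilon)\sim m_\alpha\varepsilon$, we conclude that
$$\liminf_{\varepsilon\downarrow0}\varepsilon\,\mathbb EN(R)^{\alpha-\varepsilon}>0 .$$

On the other hand, $F(x)=(N(x)|x|)^{\alpha/2}$ is homogeneous and vanishes on $E$, so $\sigma(F)=0$. For $\varepsilon\le\alpha/2$ we have $N(x)^{\alpha-\varepsilon}\le|x|^{-\varepsilon}F(x)$. This contradicts Lemma 3(b). ∎

**Proof of (v).** The affine hull of $\operatorname{supp}\nu$ is invariant, so it equals $V$. Fix $v\ne0$.

*Let $\alpha>2$.* Then $q$ is positive definite. Put $y=(I-z^*)^{-1}v\neq0$. By (1) and $m=0$, we have $q(y,y)\ge\mathbb Eq(M^*y,M^*y)$. Hence
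$$-2C_\alpha(v)=q(y,y)-q(z^*y,z^*y)\ge\mathbb E\,q\big((M-z)^*y,(M-z)^*y\big).$$
This is positive because $|M^*y|=|M||y|$ is not constant.

*Let $\alpha\le2$.* The dual recursion has no fixed point, so $v+W$ is not constant. Lemma 5 therefore gives $\sigma_v\ne0$. By (8), it suffices to show that $\operatorname{Re}\tilde\Lambda(y)<0$ for all $y\ne0$.

Applied to the original recursion, Lemma 5 gives $x\in\operatorname{supp}\Lambda$ with $\langle y,x\rangle\ne0$. This settles $\alpha=2$, since $\operatorname{supp}\Lambda$ lies in the span of $\operatorname{supp}\bar\sigma$.

For $\alpha<2$, take $g\in G$ with $|g|<1$, and a large $j$ with $(g/|g|)^j$ close to $I$. Then $g^jx\in\operatorname{supp}\Lambda$ and $0<|\langle y,g^jx\rangle|<2\pi$. Thus
$$\operatorname{Re}\tilde\Lambda(y)=\int(\cos\langle y,\cdot\rangle-1)\,d\Lambda<0 .$$
This completes the proof of Theorem 1. ∎

## 6. The averaging for $\alpha=2$ is necessary

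Let $V=\mathbb C$, $Q=1$ and $M=T^{1+i\omega}$, where $T$ is uniform on $(0,\sqrt3)$. Then $\alpha=2$ and $G=A=\mathcal Z=\{t^{1+i\omega}:t>0\}$. For $\omega\ne0$, $K$ is the full rotation group, so $C_2$ is rotation invariant.

The function $F(x)=x^2|x|^{-2i\omega}$ is homogeneous, and Lemma 4 gives
$$m_2\int w^2\,\sigma(dw)=\mathbb E[F(R)-F(R-1)].$$
Let $R_0\ge1$ be the value of $R$ at $\omega=0$. It is integrable and $|R|\le R_0$. By dominated convergence, the right side tends to $\mathbb E[2R_0-1]>0$ as $\omega\to0$. So $\int w^2\,d\sigma\ne0$ for small $\omega\neq0$.

With $\zeta=(1+z)/(1-z)\neq0$, we have
$$2\sigma(B_v)=\operatorname{Re}\Big(\zeta\,\bar v^2\int w^2\,d\sigma\Big)+|v|^2\sigma(\Sigma)\operatorname{Re}\zeta .$$
This is not rotation invariant in $v$. So $\bar\sigma$ cannot be replaced by $\sigma$ in (iii).

## Appendix A. The local limit theorem

The following contains [1, Theorem 1.6], and it also allows $\alpha=1$.

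Put $\alpha'=\min(\alpha,2)$. Assume that $\alpha>2$, or that $\alpha<2$ and $|G|=(0,\infty)$. We may then take $|c_n|=n^{-1/\alpha'}$ for every $n$. To see this for $\alpha<2$, take an element of the Lie algebra of $G$ with nonzero trace and average its conjugates under $K$. The average generates a central one-parameter subgroup containing elements of every norm.

**Theorem A.** *Assume also (H) and the hypothesis of (v). Then the limit law has a continuous density $p_\alpha$. For every bounded Borel set $B$ with Lebesgue-null boundary,*
$$n^{d/\alpha'}\,\mathbb P\big(S_n^x-c_n^{-1}d_n\in B\big)\to p_\alpha(0)\operatorname{Leb}(B).$$

*Proof.* We first show that, uniformly for $u$ in any bounded set,
$$|\mathbb E\chi_u(S_n^x)|\le Ce^{-n|u|^{\alpha'}/C}+\varepsilon_n, \tag{9}$$
where $\varepsilon_n$ decays faster than every power of $n$.

Extend the i.i.d. coefficients to all indices in $\mathbb Z$. For $j\le k$ put $t_{jk}=M_k\cdots M_{j+1}Q_j$. Then $\mathbb E|t_{jk}|^\beta\le C\rho^{k-j}$, and
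$$S_n^x=\sum_{1\le j\le k\le n}t_{jk}+\sum_{k=0}^nM_k\cdots M_1x .$$
Let $T_N$ be the sum of all $t_{jk}$ for which $[j,k]$ meets $[1,N]$. Put
$$\Theta_N(u)=\mathbb E\,\Big|\mathbb E\big[\chi_u(T_N)\,\big|\,(M_k,Q_k)_{k\notin[1,N]}\big]\Big| .$$

*One block.* We claim that there is $\vartheta<1$ such that each $u\ne0$ in the bounded set has an $N\le C|u|^{-\alpha'}$ with $\Theta_N(u)\le\vartheta$.

For small $u$, take $N=\lceil|u|^{-\alpha'}\rceil$. Since $\mathbb E|T_N-S_N^0|^\beta\le C$, we have
$$\Theta_N(u)\le|\mathbb E\chi_u(S_N^0)|+C|u|^\beta .$$
Here $u=c_N^*v$ with $|v|\to1$ as $u\to0$. The claim follows from (v) and the locally uniform convergence of characteristic functions in Theorem 1.

For the remaining $u$, take $N=1$. By continuity it suffices to exclude $\Theta_1(u)=1$, which we do by an argument close to one in [1]. Put $Y=(I+Z)^*u$. If $\Theta_1(u)=1$, then $|\mathbb E\chi_y(Mw+Q)|=1$ for all $w\in\operatorname{supp}\nu$ and $y\in\operatorname{supp}Y$. Hence
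$$\langle y,(g-g')(w-w')\rangle\in2\pi\mathbb Z$$
for all $g,g'\in\operatorname{supp}M$ and $w,w'\in\operatorname{supp}\nu$.

Take $|g|<1<|g'|$. Then $g-g'$ is invertible, and the vectors $w-w'$ span $V$. So $\operatorname{supp}Y$ lies in a lattice. But this support has at least two points and is preserved by the injective contraction $y\mapsto g^*y+u$. This is a contradiction.

*Many blocks.* Let $L=\lceil\log^2n\rceil$. Delete from $S_n^x$ all terms that involve more than $L$ indices. This changes its characteristic function by $O(n\rho^L)$.

Choose $r=\lfloor n/(N+2L)\rfloor$ disjoint intervals of length $N+2L$ in $[1,n]$. Call the middle $N$ indices of each interval its core. A surviving term that meets a core involves only indices of the corresponding interval.

Condition on the coefficients outside the cores. The modulus of the conditional characteristic function is a product of $r$ independent factors. Each factor has mean at most $\Theta_N(u)+O(n\rho^L)$. So for large $n$,
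$$|\mathbb E\chi_u(S_n^x)|\le\Big(\frac{1+\vartheta}2\Big)^r+O(n\rho^L).$$
Since $r\ge\min\big(\frac n{2N},\frac n{4L}\big)-1$, this proves (9).

*Inversion.* By (9), $e^{C_\alpha}$ is integrable, so $p_\alpha$ exists and is continuous. Let $h=\int\phi(u)\chi_u\,du$ be integrable, with $\phi\in C_c(V)$. By (9) and dominated convergence,
$$n^{d/\alpha'}\,\mathbb Eh(S_n^x-c_n^{-1}d_n)=\int\phi(c_n^*v)\,\mathbb E\chi_v(c_nS_n^x-d_n)\,dv\to p_\alpha(0)\int h .$$
Apply this to all the functions $h\chi_w$, $w\in V$, for one strictly positive such $h$. By Lévy's theorem, the rescaled laws weighted by $h$ converge weakly to $p_\alpha(0)h(y)\,dy$. The theorem follows. ∎

## Appendix B. Generalized similarities

The following is [1, Theorem 1.7].

Let $V=\bigoplus V_j$ be an orthogonal sum, and fix $1=r_1<r_2<\cdots$. Suppose that $M$ acts on $V_j$ as a similarity of ratio $|M|^{r_j}$. Put $\tau(x)=\sum_j|x_j|^{1/r_j}$, and assume (H) with $\tau(Q)$ in place of $|Q|$.

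The convergence (T) holds in this setting too [2]. Lemma 3(a) holds with $\tau(x)$ in place of $|x|$, since its proof uses only $\tau(gx)=|g|\tau(x)$.

Assume that no $\alpha_j:=\alpha/r_j$ equals $2$. Let $V_-$ be the sum of the $V_j$ with $\alpha_j>2$, and $V_+$ the sum of the others. Define $b$ on each $V_j$ according to $\alpha_j$. Take $c_n\in\mathcal Z$ with $n|c_n|^\alpha\to1$.

**Theorem B.** *The vector*
$$n^{-1/2}\big((S_n^x)_--n\,\mathbb ER_-\big)+\big(c_nS_n^x-n\,\mathbb Eb(c_nR)\big)_+$$
*converges in law to a product law. Its factor on $V_-$ is the normal law given by the formula in (i). Its factor on $V_+$ is the $\mathcal Z$-stable law given by the formula in (ii). Under the hypothesis of (v), the limit is not carried by an affine hyperplane.*

*Proof.* Centre the components with $\alpha_j>1$. Put $\beta_j=\frac25\min(\alpha_j,2)$ and $[y]=\sum_j|y_j|^{\beta_j}$. For block-diagonal $T$, put $[T]=\max_j\|T_j\|^{\beta_j}$. Then
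$$|\chi_u(y)-1|\le2[u][y],\qquad[Ty]\le[T][y],\qquad\mathbb E[M_k\cdots M_1y]\le\rho^k[y],$$
where now $\rho=\max_j\kappa(r_j\beta_j)<1$. The function $[\cdot]$ is subadditive, and $[R],[Z],[M],[Q]$ are square integrable.

These are the only properties used in the proof of Proposition 2. So it holds with $[u]$ in place of $|u|^\beta$. For $u=n^{-1/2}v_-+c_n^*v_+$ we again have $[u]=O(n^{-2/5})$.

The quantity $\lambda(u)-\lambda(u_-)-\lambda(u_+)$ is a difference of two terms of the form
$$\mathbb E(\chi_{u_-}(Y)-1)(\chi_{u_+}(Y)-1),\qquad Y=(I+Z)R\ \text{ or }\ ZR .$$
Each is bounded by a sum of terms $C|u_i||u_j|^s\,\mathbb E|Y_i||Y_j|^s$ with $\alpha_i>2>\alpha_j$. For each pair, choose $s\in(\alpha_j/2,1)$ with $1/\alpha_i+s/\alpha_j<1$. By Hölder's inequality the term is $O(n^{-1/2-s/\alpha_j})=o(1/n)$. So $V_-$ and $V_+$ can be treated separately.

On $V_-$, the computation for (i) is unchanged. On $V_+$, choose $\gamma\in(\alpha/2,\alpha)$ with $\gamma\le r_j$ whenever $\alpha_j<2$. Then $|\chi_y(x)-1|\le C(\tau(y)\tau(x))^\gamma$ for $y\in V_+$. So for $v\in V_+$,
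$$h_v-i\langle v,b\rangle=\sum_j\big(\chi_{v_j}-1-i\langle v_j,b\rangle\big)+O\big(\min(1,\tau^{2\gamma})\big).$$
Since $|x_j|\le\tau(x)^{r_j}$, every term is admissible with respect to $\tau$. The proof of (ii) now gives convergence and stability.

Finally, assume the hypothesis of (v). The vectors $v$ for which $\langle v,\cdot\rangle$ is a.s. constant under the limit form a subspace $H$. By independence, $H=H_-\oplus H_+$ with $H_\pm\subset V_\pm$. The argument for $\alpha>2$ in the proof of (v) gives $H_-=0$.

By stability, $H_+$ is invariant under $c_n^*$. When $|c_n|\neq1$, the eigenvalues of $c_n^*$ have different moduli on different $V_j$. So $H_+$ is the sum of its intersections with the $V_j$. Each intersection is zero, by Theorem 1(v) applied to the recursion on $V_j$. ∎
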